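\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\Z}{\mathbb{Z}}

\title{On the drift of iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S$ be a finite symmetric generating set of a group $G$. The
{\it simple random walk} given by $S$ is $X_n=s_1\cdots s_n$, where the
$s_k$ are independent and uniform in $S$. Its {\it drift} is
$$
L_n^G=\E[l_G(X_n)],
$$
where $l_G$ is the word length with respect to $S$. Any other word length
gives the same function up to bounded factors. We write $u_n\asymp v_n$ if
$u_n/v_n$ lies between two positive constants for all $n\ge1$.

Erschler \cite{Er} proved that each of the groups $G_1=\Z$,
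$G_{i+1}=\Z\wr G_i$ (the acting group is written on the left) has a simple
random walk with
$$
L_n^{G_i}\asymp n^{1-\frac{1}{2^i}}.
$$
The main work in her proof is to estimate a sum of powers of the local times
of a walk on $\Z$. The upper bound comes from the size of the range and
concavity, and the lower bound from convergence to Brownian local time.
Revelle \cite{Re} proved laws of the iterated logarithm for such groups.
Naor and Peres \cite[Section 6]{NP} obtained the lower bound from moment
estimates and H\"older's inequality. Amir and Vir\'ag \cite{AV} recovered both
bounds from a general theorem on return times and inverted orbits.

We give a proof in which the sum does not have to be estimated, because it can
be computed. We choose the generators so that the lamps sit on the edges of
$\Z$. The number of crossings of an edge has exactly the law of the maximum of
the walk, shifted and truncated at zero. This one identity gives both bounds.
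Bounds for the range, for return probabilities, or for the moments and tails
of local times are not required. The only estimate we add to the identity is
that a walk on $\Z$ has drift $\asymp\sqrt n$, which is the case $i=1$ of the
theorem.

The induction and the conditioning on the projection to $\Z$ are those of
\cite{Er}. Lamps on edges are familiar from the description of
Diestel--Leader graphs as Cayley graphs, see \cite{Wo}, and the route used to
bound the word length is the usual one, see \cite{Pa}. Lemma 1 is a discrete
form of L\'evy's classical relation between local time and maximum, compare
\cite{CD} and \cite[Chapter III]{Fe}. Numbers of traversals of intervals are
used to estimate the drift of other groups in \cite{Br} and \cite{BZ}. Our
contribution is to combine edge lamps with the exact law of the crossings,
which I have not seen done elsewhere. No result of these papers is used below.

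\section{Auxiliary facts about crossings of edges}

Fix $0<q\le1$. Let $Z_n$ be the random walk on $\Z$ that starts at $0$, makes
each of the steps $\pm1$ with probability $q/2$, and otherwise stays in place.
Put
$$
M_n=\max(Z_0,\dots,Z_n).
$$
We call $\{x,x+1\}$ the {\it edge} $x$. Let $N_x^{(n)}$ be the number of times
this edge is crossed, in either direction, in the first $n$ steps.

\begin{lemma}
For $x\ge0$, each of $N_x^{(n)}$ and $N_{-x-1}^{(n)}$ has the same law as
$\max(M_n-x,0)$.
\end{lemma}
{\bf Proof.}
For $m\ge1$ let $\tau_m$ be the time of the first visit to $m$, which is
almost surely finite. The walk does not skip points, so by the strong Markov
property $\tau_m$ is a sum of $m$ independent copies of $\tau_1$.

The edge $x$ is first crossed at time $\tau_{x+1}$. After any crossing the walk
stands at one end of the edge, and the next crossing occurs when it first
reaches the other end. By the strong Markov property and symmetry, this waiting
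time is a copy of $\tau_1$, independent of the past. So the time of the $j$-th
crossing has the law of $\tau_{x+j}$, and for $j\ge1$
$$
\Pr[N_x^{(n)}\ge j]=\Pr[\tau_{x+j}\le n]=\Pr[M_n-x\ge j].
$$
The reflection $Z\mapsto-Z$ exchanges the edges $x$ and $-x-1$.
\hfill$\square$

\begin{proposition}
For any function $\varphi$ on $\{0,1,2,\dots\}$ with $\varphi(0)=0$,
$$
\E\Bigl[\sum_{x\in\Z}\varphi(N_x^{(n)})\Bigr]
=2\E\Bigl[\sum_{j=1}^{M_n}\varphi(j)\Bigr].
$$
\end{proposition}
{\bf Proof.}
By Lemma 1 the left side equals
$2\E\bigl[\sum_{x\ge0}\varphi(\max(M_n-x,0))\bigr]$. Put $j=M_n-x$.
\hfill$\square$

\begin{lemma}
We have $\E|Z_n|\asymp\sqrt n$, and $\E[M_n^p]\asymp n^{p/2}$ for
$1\le p\le2$.
\end{lemma}
{\bf Proof.}
The first claim is standard. Indeed, $\E[Z_n^2]=qn$ and $\E[Z_n^4]\le3n^2$, so
H\"older's inequality gives
$$
\sqrt{q^3n/3}\le\frac{(\E[Z_n^2])^{3/2}}{(\E[Z_n^4])^{1/2}}
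\le\E|Z_n|\le\sqrt n.
$$
There are at most $n$ crossings in all, so Proposition 1 with $\varphi(j)=j$
gives $\E[M_n(M_n+1)]\le n$. Also $M_n\ge\max(Z_n,0)$, so
$\E[M_n]\ge\frac12\E|Z_n|$. By Jensen's inequality,
$$
\bigl(\tfrac12\E|Z_n|\bigr)^p\le\E[M_n^p]\le(\E[M_n^2])^{p/2}\le n^{p/2}.
\eqno\square
$$

\section{Drift of the wreath products}

\begin{definition}
The wreath product $\Z\wr A$ consists of the pairs $(z,f)$, where $z\in\Z$ and
$f:\Z\to A$ equals $e$ at all but finitely many points, with the product
$$
(z,f)(z',f')=\bigl(z+z',\ x\mapsto f(x)f'(x-z)\bigr).
$$
\end{definition}

We view $z$ as the position of a marker and $f(x)$ as a lamp on the edge $x$.
Put $t=(1,e)$. Identify $a\in A$ with the pair $(0,f)$ in which $f(0)=a$ and
all other lamps equal $e$.

Let $S$ be a finite symmetric generating set of $A$ with $e\in S$, and put
$$
S'=\{e\}\cup\{at: a\in S\}\cup\{t^{-1}a: a\in S\}.
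$$
This set has $2|S|+1$ elements and is symmetric. It generates $B=\Z\wr A$,
since it contains $t$ and $a=(at)t^{-1}$. Right multiplication by $at$ moves
the marker one step to the right, and by $t^{-1}a$ one step to the left. In
both cases {\it the lamp on the edge just crossed is multiplied on the right by
$a$}, and the other lamps do not change.

In the simple random walk on $B$ given by $S'$, the marker performs the walk
$Z_n$ of Section 2 with $q=1-1/|S'|$. Its maximum $M_n$ relates the drifts of
$A$ and $B$ as follows.

\begin{lemma}
The simple random walks given by $S$ and $S'$ satisfy
$$
2\E\Bigl[\sum_{j=1}^{M_n}L_j^A\Bigr]\le L_n^B\le
2\E\Bigl[\sum_{j=1}^{M_n}(L_j^A+3)\Bigr].
$$
\end{lemma}
{\bf Proof.}
Let $(Z_n,f)$ be the position after $n$ steps, and put $c_x=l_A(f(x))$. We
claim that
\begin{equation}\label{length}
\sum_x c_x\le l_B(Z_n,f)\le\sum_{x:\,N_x^{(n)}>0}(c_x+3).
\end{equation}
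The left inequality holds because a generator changes at most one lamp, and
does so by an element of $S$.

For the right inequality, note that the crossed edges form an interval
containing $0$ and $Z_n$, and that all other lamps equal $e$. Lead the marker
from $0$ to the left end of this interval, then to its right end, and then to
$Z_n$. In the middle passage, cross each edge $x$ back and forth $c_x$ or
$c_x+1$ times, whichever is odd. Use these crossings to spell a shortest word
for $f(x)$, followed by $e$ if needed. In the first and last passages use
$a=e$. This produces $(Z_n,f)$ and crosses the edge $x$ at most $c_x+3$ times,
which proves (\ref{length}).

Given $Z_0,\dots,Z_n$, the letters $a$ used at the crossings are independent
and uniform in $S$. So $f(x)$ is a product of $N_x^{(n)}$ such letters, and
$$
\E[c_x\mid Z_0,\dots,Z_n]=L^A_{N_x^{(n)}}.
$$
Take expectations in (\ref{length}) and apply Proposition 1, with
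$\varphi(j)=L_j^A$ on the left and $\varphi(j)=L_j^A+3$ on the right
($j\ge1$).
\hfill$\square$

\begin{theorem}
Let $G_1=\Z$, $S_1=\{-1,0,1\}$, and let $G_{i+1}=\Z\wr G_i$, $S_{i+1}=S_i'$.
For every $i\ge1$, the simple random walk on $G_i$ given by $S_i$ satisfies
$$
L_n^{G_i}\asymp n^{1-\frac{1}{2^i}}.
$$
\end{theorem}
{\bf Proof.}
For $i=1$ this is the first claim of Lemma 2. Suppose that
$L_j^{G_i}\asymp j^\alpha$, where $\alpha=1-2^{-i}$. Then both sums in Lemma 3
lie between positive constant multiples of $M_n^{1+\alpha}$. By Lemma 2,
$$
L_n^{G_{i+1}}\asymp\E[M_n^{1+\alpha}]\asymp n^{\frac{1+\alpha}{2}}
=n^{1-\frac{1}{2^{i+1}}}.
\eqno\square
$$

\begin{rem}\rm
The theorem also holds for the walk given by $S_i\setminus\{e\}$. For $i=1$
this is Lemma 2 with $q=1$. For $i>1$, the proof of Lemma 3 uses $e\in S$ but
not $e\in S'$. It therefore applies to $S'\setminus\{e\}$, with $q=1$, and we
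use this version in the last step of the induction.
\end{rem}

\begin{rem}\rm
Lemma 3 also gives the exact asymptotics. Let $\xi$ be a standard normal
variable. The reflection principle
$\Pr[M_n\ge j]=\Pr[Z_n\ge j]+\Pr[Z_n>j]$ and the central limit theorem show
that $M_n/\sqrt{qn}\to|\xi|$ in law. Since $\E[M_n^2]\le n$, the moments of
order less than $2$ converge too. If $L_j^A\sim Kj^\alpha$ with $K>0$ and
$0<\alpha<1$, then for any $\varepsilon>0$ both sums in Lemma 3 differ from
$KM_n^{1+\alpha}/(1+\alpha)$ by at most
$\varepsilon M_n^{1+\alpha}+C_\varepsilon$. Hence
$$
L_n^B\sim\frac{2K}{1+\alpha}\,\E\bigl[|\xi|^{1+\alpha}\bigr]\,
(qn)^{\frac{1+\alpha}{2}}.
$$
Starting from $L_n^{G_1}\sim\sqrt{4n/(3\pi)}$, we see that for the walks of
Theorem 1 the ratio $L_n^{G_i}/n^{1-2^{-i}}$ tends to an explicit positive
limit.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AV} G.~Amir, B.~Vir\'ag, {\it Speed exponents of random walks on
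groups}, arXiv:1203.6226.

\bibitem{Br} J.~Brieussel, {\it About the speed of random walks on solvable
groups}, arXiv:1505.03294.

\bibitem{BZ} J.~Brieussel, T.~Zheng, {\it Speed of random walks, isoperimetry
and compression of finitely generated groups}, arXiv:1510.08040.

\bibitem{CD} K.~L.~Chung, R.~Durrett, {\it Downcrossings and local time},
Z. Wahrsch. Verw. Gebiete 35 (1976), 147--149.

\bibitem{Er} A.~Erschler (Dyubina), {\it On the asymptotics of drift},
arXiv:math/0101031.

\bibitem{Fe} W.~Feller, {\it An introduction to probability theory and its
applications}, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem{NP} A.~Naor, Y.~Peres, {\it Embeddings of discrete groups and the
speed of random walks}, arXiv:0708.0853.

\bibitem{Pa} W.~Parry, {\it Growth series of some wreath products},
Trans. Amer. Math. Soc. 331 (1992), 751--759.

\bibitem{Re} D.~Revelle, {\it Rate of escape of random walks on wreath products
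and related groups}, Ann. Probab. 31 (2003), 1917--1934.

\bibitem{Wo} W.~Woess, {\it Lamplighters, Diestel--Leader graphs, random walks,
and harmonic functions}, Combin. Probab. Comput. 14 (2005), 415--433.

\end{thebibliography}

\end{document}
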